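\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=1.2in,vmargin=1.3in]{geometry}
\usepackage[linktocpage]{hyperref}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Rel}{Rel}
\DeclareMathOperator{\GL}{GL}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Primes dividing the coefficients of a $D$-finite series]{The number of primes dividing the coefficients of a $D$-finite power series}
\author{Claude}
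\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sum a_nx^n$ be a $D$-finite power series over a number field, and let $\omega(N)$ be the number of primes occurring in the factorizations of the nonzero terms among $a_0,\ldots,a_N$. P\'olya and B\'ezivin described the series for which $\omega(N)$ is bounded. We prove that every other series satisfies $\omega(N)\ge N^{1-o(1)}$, whatever the order of its recurrence. The exponent $1$ is best possible. The result follows from a uniform bound: apart from arithmetic progressions on which $a_n$ is a rational function times an exponential, at most $O(|S|N^{\eps})$ of the first $N$ coefficients are $S$-units, with a constant independent of $S$. For series over $\Q$, and with the same exception, the greatest prime factor of $a_n$ therefore exceeds $n^{1-\eps}$ for almost all $n$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

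A power series $F(x)=\sum_{n\ge0}a_nx^n$ over a number field $K$ is \emph{$D$-finite} if its derivatives span a finite-dimensional vector space over $K(x)$. This happens exactly when $(a_n)$ is \emph{$P$-recursive}, meaning that
\[ p_r(n)a_{n+r}+\cdots+p_1(n)a_{n+1}+p_0(n)a_n=0 \]
for some polynomials $p_i\in K[x]$, not all zero \cite{Stanley}. Examples are linear recurrence sequences, hypergeometric terms, coefficients of algebraic functions, and binomial sums such as the Ap\'ery numbers. We are concerned with the counting function
\[ \omega(N):=\#\{\mathfrak p : \ord_{\mathfrak p}(a_n)\neq0\text{ for some } n\le N\text{ with }a_n\ne0\}, \]
where $\mathfrak p$ runs over the nonzero prime ideals of the ring of integers of $K$.

The subject begins with P\'olya \cite{Pol}, who determined the rational series for which $\omega(N)$ is bounded. B\'ezivin \cite{Bez} showed that there are no further $D$-finite examples. This leaves the problem of how fast $\omega(N)$ must grow for all other series. For non-degenerate integer recurrences with constant coefficients, Shparlinski \cite{Shp85,Shp87} obtained lower bounds of order at least $N/\log N$; see Murty, S\'eguin, and Stewart \cite{MSS} for a discussion and for stronger results in order two. For polynomial coefficients, Luca \cite{Luca} proved $\omega(N)\gg\log N$ for rational sequences of order two, under a non-degeneracy hypothesis. We determine the correct exponent for recurrences of every order.

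\begin{thm}\label{thm:primes}
Let $K$ be a number field and let $\sum a_nx^n\in K[[x]]$ be $D$-finite. Then exactly one of the following holds:
\begin{enumerate}
\item there are $q\ge1$ and $\alpha_j,\beta_j\in K$ such that $a_{qn+j}=\alpha_j\beta_j^n$ for $0\le j<q$ and all large $n$, and so $\omega(N)$ is bounded;
\item for every $\eps>0$ we have $\omega(N)\ge N^{1-\eps}$ for all large $N$.
\end{enumerate}
\end{thm}

The exponent cannot be increased, since $\omega(N)\ll N/\log N$ when $a_n=\binom{2n}{n}$. Our method does not decide whether $N^{1-\eps}$ can be replaced by a constant multiple of $N/\log N$.

We deduce Theorem \ref{thm:primes} from an estimate for the number of coefficients composed of a given set of primes. Call a sequence \emph{elementary} if it equals $R(n)\beta^n$ for all large $n$, where $R\in K(x)$ and $\beta\in K^*$. We allow $R=0$. For a finite set $S$ of places of $K$, always assumed to contain the archimedean ones, let $\mathcal O_S^*$ be the group of $S$-units.

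\begin{thm}\label{thm:units}
Let $K$ be a number field and let $\sum a_nx^n\in K[[x]]$ be $D$-finite. There is an integer $q\ge1$ with the following property. For each $j\in\{0,\ldots,q-1\}$, either $(a_{qn+j})_n$ is elementary, or for every $\eps>0$ there is a constant $C$ such that
\[ \#\{n\le N : a_{qn+j}\in\mathcal O_S^*\}\le C\,|S|\,N^{\eps} \]
for all $S$ and all $N\ge1$.
\end{thm}

The central binomial coefficients show that the exponent of $|S|$ cannot be lowered and that the factor $N^\eps$ cannot be deleted. Elementary sequences must be set aside: a positive proportion of the integers $n\le N$ have no prime factor above $\sqrt N$.

The closest earlier result is due to Bell, Chen, and Hossain \cite{BCH}. They proved, over any field of characteristic zero, that the indices at which $a_n$ lies in a fixed finitely generated group form finitely many arithmetic progressions, up to a set of Banach density zero. Over a number field, Theorem \ref{thm:units} shows that only $O(N^\eps)$ exceptional indices lie below $N$ (Remark \ref{rem:group}). Its main feature, however, is that $S$ may grow with $N$. This gives information about the greatest prime $P^+(a)$ dividing the numerator or denominator of a nonzero rational number $a$, where $P^+(\pm1):=1$.

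\begin{cor}\label{cor:gpf}
Let $\sum a_nx^n\in\Q[[x]]$ be $D$-finite, and suppose that no subsequence $(a_{qn+j})_n$ with $q\ge1$ is elementary. Let $\eps>0$. Then, uniformly for $y\ge2$,
\[ \#\{n\le N : a_n=0\text{ or }P^+(a_n)\le y\}\ll yN^{\eps}. \]
In particular, $P^+(a_n)>n^{1-\eps}$ for all $n$ outside a set of natural density zero.
\end{cor}

The corollary applies to the Ap\'ery numbers $\sum_k\binom nk^2\binom{n+k}k^2$, because they are asymptotic to a constant times $(1+\sqrt2)^{4n}n^{-3/2}$. For this sequence, Luca and Shparlinski \cite{LS} proved $P^+(a_n)\gg(\log n\log\log n)^{1/2}$ for almost all $n$.

The proof of Theorem \ref{thm:units} follows a classical plan, familiar from Erd\H os's work on products of consecutive integers (see \cite{ES}). A prime cannot divide many nearby terms to a high power. So, after a few terms have been discarded for each prime in $S$, the remaining $S$-units are too small. There are two obstacles to this plan for $P$-recursive sequences. The first step needs a bound for the number of zeros of \emph{every} solution of the recurrence, whereas the Skolem--Mahler--Lech problem is open in this setting \cite[Problem 16]{Rubel}; see \cite{BBY,Meth} for partial results. The second step needs a lower bound for the height of the point $(a_n:\cdots:a_{n+r-1})$ outside a very sparse set, whereas the bounds of Bell, Nguyen, and Zannier \cite{BNZ} concern $h(a_n)$ on a set of positive upper density. We obtain both estimates from one interpolation determinant, in the tradition of Bombieri and Pila \cite{BP}, applied on short intervals at many scales. The determinant fails only when consecutive terms satisfy a polynomial relation. As in \cite{BCH}, we treat such a relation as an $S$-unit equation.

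\subsection{Conventions}
Number fields are subfields of $\C$. For a place $w$ of $K$ above the place $p$ of $\Q$ we put $|x|_w=|N_{K_w/\Q_p}(x)|_p^{1/[K:\Q]}$, so that the product formula holds. For a nonzero vector $v$ over $K$ we put $\|v\|_w=\max_i|v_i|_w$ and $h(v)=\sum_w\log\|v\|_w$. Thus $h(v)$ is the projective height, and $h(\alpha):=h((\alpha,1))$ for $\alpha\in K$. A norm without a subscript is the complex maximum norm. An \emph{interval} $I$ is a set of consecutive integers, and its length $|I|$ is its cardinality. The integer $N$ is always taken to be large.

\subsection{Organization}
Section \ref{sec:systems} collects algebraic facts about difference systems. Section \ref{sec:det} contains the determinant argument, and Section \ref{sec:zeros} derives the estimates for zeros and heights. Theorem \ref{thm:units} is proved in Section \ref{sec:proof}, and the results on prime divisors in Section \ref{sec:appl}.

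\section{Linear difference systems}\label{sec:systems}

In this section we fix terminology, choose the modulus $q$, and prove a zero estimate.

A \emph{system} of size $r$ is a matrix $A\in\GL_r(K(x))$. Choose $n_0$ such that $A(n)$ is defined and invertible for $n\ge n_0$. A \emph{solution} is a sequence $v=(v_n)_{n\ge n_0}$ of column vectors in $K^r$ with $v_{n+1}=A(n)v_n$. For each $n\ge n_0$, the map $v\mapsto v_n$ identifies the space of solutions with $K^r$. A \emph{companion system} is one that comes from a scalar recurrence, so that its solutions have the form $v_n=(a_n,\ldots,a_{n+r-1})^t$.

Let $T(n',n)$ be the matrix taking $v_n$ to $v_{n'}$. The entries of $A(n)^{\pm1}$ have height $O(\log n)$. Hence for each interval $I\subseteq[N,2N]$ there are numbers $c_w\ge0$ with
\begin{equation}\label{eq:transfer}
\sum_wc_w\ll|I|\log N,\qquad \log\|T(n',n)y\|_w\le\log\|y\|_w+c_w
\end{equation}
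for all $n,n'\in I$ and all nonzero $y\in K^r$. In particular there is a positive integer $C_0$ such that every nonzero solution satisfies
\begin{equation}\label{eq:lip}
|h(v_{n'})-h(v_n)|\le C_0|n'-n|\log N\qquad(n,n'\in[N,2N]).
\end{equation}

For a row vector $p\in K(x)^r$ put $\Phi p=p(x+1)A(x)$. The map $\Phi$ is a semilinear bijection. If $p$ has polynomial entries, $i\in\Z$, and $n,n+i\ge n_0$, then $\Phi^ip$ is regular at $n$ and
\begin{equation}\label{eq:Phi}
(\Phi^ip)(n)\,v_n=p(n+i)\,v_{n+i}.
\end{equation}

A \emph{germ} is a complex sequence taken up to changes in finitely many terms. Germs form a $\C(x)$-algebra, on which the shift $\sigma$ acts as a ring automorphism. Linear dependence of sequences over $K(x)$ always refers to their germs.

\begin{defn}
Let $\mathcal R_A$ be the $\C(x)$-algebra generated by the germs of the coordinates of all solutions of $A$. We call $A$ \emph{connected} if $\mathcal R_A$ is an integral domain.
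\end{defn}

The ring $\mathcal R_A$ is stable under $\sigma^{\pm1}$. Connectedness is preserved by enlarging $K$, by taking tensor powers, and by changes of basis over $K(x)$.

\begin{lemma}\label{lem:classes}
Let $(a_n)$ be $P$-recursive over $K$. There is $q\ge1$ such that each sequence $(a_{qn+j})_n$ is eventually zero or is, for large $n$, the first coordinate of a solution of a connected companion system.
\end{lemma}

\begin{proof}
We may assume that $(a_n)$ is not eventually zero. It is then the first coordinate of a solution of a system $A$. Let $Z$ be a fundamental matrix of solutions. By \cite[Proposition 4.1 and Corollary 1.16]{vdPS}, the ring $\mathcal R_A[1/\det Z]$ is a Picard--Vessiot ring, and so it is a product of $q$ integral domains whose identity elements are permuted cyclically by $\sigma$. These idempotent germs must be the indicator functions of the residue classes modulo $q$. Hence the system $A(qx+j+q-1)\cdots A(qx+j)$, whose solutions are the sequences $(v_{qn+j})_n$, is connected.

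Let $\Phi$ belong to this new system, and let $p=(1,0,\ldots,0)$. Take $s$ maximal such that $p,\Phi p,\ldots,\Phi^{s-1}p$ are linearly independent, and write $\Phi^sp=\sum_{i<s}c_i\Phi^ip$. Then $c_0\neq0$, since $\Phi$ preserves independence. By \eqref{eq:Phi}, the first coordinate $b$ of any solution satisfies $b_{n+s}=\sum c_i(n)b_{n+i}$ for large $n$. Every solution of this recurrence arises in this way, because the rows $(\Phi^ip)(n)$ with $i<s$ are independent for large $n$. Its companion system is therefore connected.
\end{proof}

\begin{lemma}\label{lem:domain}
Let $A$ be connected. Then the following hold:
\begin{enumerate}
\item[(a)] if $0\ne f\in\mathcal R_A$ and $g$ is a $P$-recursive germ with $fg=0$, then $g=0$;
\item[(b)] $\C(x)$ is algebraically closed in the fraction field of $\mathcal R_A$.
\end{enumerate}
\end{lemma}

\begin{proof}
For every $k$ the germ $f\sigma(f)\cdots\sigma^k(f)$ is nonzero. So $g$ vanishes on arbitrarily long intervals arbitrarily far out, and its recurrence gives $g=0$. This proves (a).

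The algebraic closure of $\C(x)$ in the fraction field is a finite extension of $\C(x)$ stable under $\sigma$. Its branch points in $\C$ form a finite set invariant under $x\mapsto x+1$, so there are none. As $\C$ is simply connected, the extension is trivial.
\end{proof}

For a solution $v$, let $\Rel(v)$ be the space of rows $p\in K(x)^r$ such that $p(n)v_n=0$ for all large $n$. It is stable under $\Phi^{\pm1}$. The next result is a difference analogue of Shidlovskii's lemma \cite[Chapter 3]{Shid}.

\begin{lemma}\label{lem:zeroest}
Let $A$ be a system of size $r$. There is a constant $C$, depending only on $A$, such that every solution $v$ has the following properties.
\begin{enumerate}
\item[(a)] If $p\in\Rel(v)\cap K[x]^r$, then $p(n)v_n=0$ for all $n\ge n_0$.
\item[(b)] Let $p\in K[x]^r$ have degree less than $L$. If more than $rL+C$ integers $n\ge n_0$ satisfy $p(n+i)v_{n+i}=0$ for $0\le i<r$, then $p\in\Rel(v)$.
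\item[(c)] If some coordinates of $v$ are linearly dependent over $K(x)$, then they satisfy a nontrivial relation with polynomial coefficients of degree at most $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the following consequence of Cramer's rule. Suppose that a subspace $W\subseteq K(x)^r$ has a basis whose values at $n$ are defined, are independent, and annihilate $v_n$. Then $p(n)v_n=0$ for every $p\in W$ that is regular at $n$.

For (a), apply this to $W=\Rel(v)$ at a large integer $n'$. It gives $p(n)v_n=(\Phi^{n-n'}p)(n')v_{n'}=0$.

For (b), assume $p\ne0$ and let $W$ be the span of the $\Phi^ip$ with $i\ge0$. It has a basis $p,\ldots,\Phi^{s-1}p$ with $s\le r$. A nonzero maximal minor of this basis has at most $rL+C$ zeros, so one of the given integers $n$ is not a zero. By \eqref{eq:Phi} the basis annihilates $v_n$. Hence $p(n+i)v_{n+i}=(\Phi^ip)(n)v_n=0$ for all $i\ge0$.

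For (c), we first show that in any fixed system the $\Phi$-stable lines have generators of bounded degree. Choose a basis $p_1,\ldots,p_s$ of the sum of all stable lines, with $\Phi p_i=c_ip_i$. Suppose that $p=\sum f_ip_i$ spans a stable line and that $f_if_j\ne0$. Then $g=f_i/f_j$ satisfies $g(x+1)/g(x)=c_j/c_i$, which determines $g$ up to a constant factor. This proves the claim. Applied to the exterior powers of $A$, it shows that $\Rel(v)$ has Pl\"ucker coordinates of bounded degree. By Cramer's rule, the intersection of $\Rel(v)$ with any coordinate subspace has a basis of bounded degree.
\end{proof}

\section{Points of small height on short intervals}\label{sec:det}

Here we show that a solution rarely has small height, unless its coordinates satisfy relations of a special kind. All estimates are uniform in the solution.

We use a weak form of Turrittin's formal classification \cite{Tur}; see also \cite{CF} and \cite[Chapter 6]{vdPS}. For a system $A$ there are an integer $e\ge1$ and a matrix $U\in\GL_r(\C((x^{-1/e})))$ such that
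\begin{equation}\label{eq:normal}
U(x+1)^{-1}A(x)U(x)=\diag(\lambda_1x^{\mu_1},\ldots,\lambda_rx^{\mu_r})\,(1+E(x)),
\end{equation}
where $\lambda_i\in\C^*$, $\mu_i\in\frac1e\Z$, and $E$ has entries in $x^{-1/e}\C[[x^{-1/e}]]$. The pairs $(\lambda_i,\mu_i)$ are determined by $A$ up to order. They are therefore permuted by $\operatorname{Aut}(\C/K)$, and so the $\lambda_i$ are algebraic.

\begin{notn}\label{notn}
Throughout this section we make the following choices.
\begin{enumerate}
\item We truncate $U$ at a high order, which preserves the shape of \eqref{eq:normal}. On a right half-plane, $U^{\pm1}$ are then holomorphic with polynomial growth, and $E$ is holomorphic and $O(|x|^{-1/e})$.
\item We enlarge $K$ to contain the $\lambda_i$.
\item We choose multiplicatively independent $\gamma_1,\ldots,\gamma_\rho\in K^*$, with $\rho\ge0$, such that each $\lambda_i$ is a root of unity times some $\gamma^\nu:=\prod_s\gamma_s^{\nu_s}$, $\nu\in\Z^\rho$.
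\end{enumerate}
\end{notn}

\begin{defn}
A solution is \emph{$D$-degenerate} if, for any two of its coordinates $a$ and $b$, the $(D+1)^{\rho+1}$ sequences
\begin{equation}\label{eq:monomials}
\gamma^{\nu n}a_n^ib_n^{D-i}\qquad(0\le i\le D,\ \nu\in\{0,\ldots,D\}^\rho)
\end{equation}
are linearly dependent over $K(x)$.
\end{defn}

The point of the following proposition is that $t$ does not depend on $B$.

\begin{prop}\label{prop:window}
Let $0<\eps\le1/e$. There are positive integers $D$ and $t$ such that the following holds for every $B\ge1$ and every $N\ge N_0(A,K,\eps,B)$. Let $M$ be an integer with $1\le M\le N^{1-\eps}$, let $I\subseteq[N,2N]$ be an interval with $|I|\le BM$, and let $v$ be a solution that is not $D$-degenerate. Then
\[ \#\{n\in I : h(v_n)\le M\log N\}\le tM. \]
\end{prop}

The proof requires two analytic lemmas. We write $\tilde v_n=U(n)^{-1}v_n$.

\begin{lemma}\label{lem:slopes}
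For every nonzero solution $v$, the interval $[N,2N]$ can be partitioned into at most $r$ intervals $J$, for each of which there is $\mu\in\{\mu_1,\ldots,\mu_r\}$ with
\[ \|\tilde v_{n+1}\|\asymp n^{\mu}\|\tilde v_n\|\qquad(n,n+1\in J). \]
The implied constants and the lower bound for $N$ do not depend on $v$.
\end{lemma}

\begin{proof}
Among the indices $i$ with $|\tilde v_{n,i}|=\|\tilde v_n\|$, choose one with $\mu_i$ maximal, and put $\mu(n)=\mu_i$. For large $N$, equation \eqref{eq:normal} gives
\[ |\tilde v_{n+1,i}|\ge\tfrac12|\lambda_i|n^{\mu(n)}\|\tilde v_n\|,\qquad |\tilde v_{n+1,j}|\le\tfrac32|\lambda_j|n^{\mu_j}\|\tilde v_n\|\quad\text{for all }j. \]
Hence $\mu(n+1)\ge\mu(n)$, and the desired estimate holds when $\mu(n+1)=\mu(n)$. We take the level sets of $\mu(n)$ as the intervals $J$.
\end{proof}

\begin{lemma}\label{lem:approx}
Let $\Theta\subset\C^*$ be a set of $d$ elements, let $0<\eps\le1/e$, and let $c\ge1$. Consider an equation in complex vectors
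\[ y_{n+1}=\diag(\theta_\alpha n^{\mu'_\alpha})(1+E'(n))\,y_n, \]
where $\theta_\alpha\in\Theta$, $\mu'_\alpha\in\frac1e\Z$, and $E'$ is holomorphic and $O(|x|^{-1/e})$ on a right half-plane. There is a constant $C$ such that the following holds for all large $N$.

Let $1\le k\le cN^{1-\eps}$ and let $I\subseteq[N,2N]$ be an interval. Let $f$ be a holomorphic row vector on the disc $|x-3N/2|<N$ with $\|f\|\le T_1$. Let $y$ be a solution with $\|y_n\|\le T_2$ for all $n$ within distance $(d+2)k$ of $I$. Then there is $\psi$ in the span of the $dk$ sequences $n^j\theta^n$ $(0\le j<k,\ \theta\in\Theta)$ such that
\[ |f(n)y_n-\psi(n)|\le C^{k+|I|}N^{-\eps k}T_1T_2\qquad(n\in I). \]
\end{lemma}

\begin{proof}
For each coordinate $\alpha$ there is an identity
\begin{equation}\label{eq:small}
y_{n+1,\alpha}-\theta_\alpha y_{n,\alpha}=\sum_{j=-1}^{2}g_{\alpha,j}(n)\,y_{n+j},
\end{equation}
where the rows $g_{\alpha,j}$ do not depend on $y$, and are holomorphic and $O(|x|^{-1/e})$ on a right half-plane. This is immediate if $\mu'_\alpha=0$. If $\mu'_\alpha<0$, the equation at $n$ and at $n-1$ puts both $y_{n+1,\alpha}$ and $y_{n,\alpha}$ in the required form. If $\mu'_\alpha>0$, the same is achieved by using
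\[ y_{n,\alpha}=\theta_\alpha^{-1}n^{-\mu'_\alpha}y_{n+1,\alpha}-(E'(n)y_n)_\alpha \]
at $n$ and at $n+1$.

Put $P(X)=\prod_{\theta\in\Theta}(X-\theta)$ and $\delta=N/(4k)$, so that $\delta\ge N^\eps/(4c)$. Let $\Omega_s$ be the disc $|x-3N/2|<N-s\delta$. We claim that for $0\le s\le k$ and integers $n\in\Omega_s$,
\[ P(\sigma)^s(fy)(n)=\sum_{|i|\le(d+2)s}f_{s,i}(n)y_{n+i},\qquad \sum_i\sup_{\Omega_s}\|f_{s,i}\|\le(C'N^{-\eps})^sT_1, \]
with $f_{s,i}$ holomorphic on $\Omega_s$ and $C'$ a constant.

To pass from $s$ to $s+1$, consider a single term $\varphi(n)y_{n+i,\alpha}$. By \eqref{eq:small}, the operator $\sigma-\theta_\alpha$ takes it to
\[ (\varphi(n+1)-\varphi(n))\,y_{n+i+1,\alpha}+\varphi(n)\sum_jg_{\alpha,j}(n+i)\,y_{n+i+j}. \]
On $\Omega_{s+1/2}$, Cauchy's estimate bounds $\varphi(x+1)-\varphi(x)$ by $4\delta^{-1}\sup_{\Omega_s}|\varphi|$. On the same disc $\operatorname{Re}(x+i)\ge N/4$, so $g_{\alpha,j}(x+i)=O(N^{-\eps})$. Now apply the remaining factor $P(\sigma)/(\sigma-\theta_\alpha)$. It has bounded coefficients and shifts the argument by at most $d-1<\delta/2$. This proves the claim.

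Since $\Omega_k\supseteq[N,2N]$, the sequence $\xi=P(\sigma)^k(fy)$ is at most $(C''N^{-\eps})^kT_1T_2$ in absolute value on $I$. Let $\psi$ be the solution of $P(\sigma)^k\psi=0$ that agrees with $fy$ at the $dk$ consecutive integers starting from $\min I$. Then
\[ f(n)y_n-\psi(n)=\sum_{\min I\le n'\le n-dk}b_{n-dk-n'}\,\xi(n'), \]
where $\sum_jb_jz^j=\prod_\theta(1-\theta z)^{-k}$. Cauchy's estimate gives $|b_j|\le2^{dk}(2\max|\theta|)^j$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:window}]
\emph{Parameters.} Let $w_0$ be the place given by $K\subset\C$. Thus $|x|_{w_0}=|x|^\eta$ with $0<\eta\le1$. Fix an integer $\kappa\ge6/(\eta\eps)$. For given $D$, let $\Theta$ be the set of products $\gamma^\nu\lambda_{i_1}\cdots\lambda_{i_D}$ with $\nu\in\{0,\ldots,D\}^\rho$. By Notation \ref{notn}(3), its size $d$ is at most $C_1(D+1)^\rho$, where $C_1$ is independent of $D$. Fix $D\ge2C_1\kappa$, and put
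\[ m=(D+1)^\rho r^D,\qquad L=cM,\qquad k=\kappa L,\qquad \ell=(D+1)^{\rho+1}L. \]
Here $c$ is a positive integer, to be chosen independently of $B$. Note that $dk\le\ell/2$, and that $\ell\le N$ for large $N$. Constants implied by $O(\cdot)$ below may depend on $c$.

\emph{A nonzero determinant.} Suppose that more than $tM$ indices in $I$ satisfy $h(v_n)\le M\log N$. More than $tM/r$ of them lie in one interval $J$ from Lemma \ref{lem:slopes}. Remove $(d+2)k$ integers from each end of $I\cap J$, call the result $I'$, and let $n_1=\min I'$. Let $X_0$ be the set of $n$ such that $h(v_n)\le M\log N$ and $n,\ldots,n+m-1\in I'$. Then
\[ |X_0|>tM/r-2(d+2)k-m. \]
The vector $(\gamma^{\nu n}v_n^{\otimes D})_\nu$ solves a fixed system of size $m$. We take $t$ so large, in terms of $c$ but not $B$, that $|X_0|>mL+C$, where $C$ is the constant of Lemma \ref{lem:zeroest} for that system.

Choose coordinates $a,b$ of $v$ for which the sequences \eqref{eq:monomials} are independent. By Lemma \ref{lem:zeroest}(b), the $\ell$ functions
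\[ \phi(n)=n^j\gamma^{\nu(n-n_1)}a_n^ib_n^{D-i}\qquad(0\le j<L,\ 0\le i\le D,\ \nu\in\{0,\ldots,D\}^\rho) \]
are linearly independent over $K$ on $X_0+\{0,\ldots,m-1\}$. So this set has a subset $X$ of size $\ell$ with
\[ \Delta:=\det(\phi(n))_{n\in X,\,\phi}\neq0. \]

\emph{Trivial bounds.} At every place $w$ we have $\log|\Delta|_w\le\beta_w$, where
\[ \beta_w:=\log^+|\ell!|_w+\ell L\log^+|2N|_w+\ell DBM\sum_s\log^+|\gamma_s|_w+D\sum_{n\in X}\log\|v_n\|_w. \]
By \eqref{eq:lip}, $h(v_n)\le(M+C_0m)\log N$ on $X$. Therefore
\begin{equation}\label{eq:trivial}
\frac1\ell\sum_w\beta_w\le\bigl(1+L+D(M+C_0m)\bigr)\log N+O(BM).
\end{equation}

\emph{The bound at $w_0$.} Let $\mu$ be the exponent attached to $J$. Define $g_n>0$ by $g_{n_1}=\|\tilde v_{n_1}\|$ and $g_{n+1}=n^\mu g_n$, and put $u_n=\tilde v_n/g_n$. Lemma \ref{lem:slopes} gives $\log\|u_n\|=O(BM)$ on $I\cap J$. The vector $y_n=\gamma^{\nu(n-n_1)}u_n^{\otimes D}$ satisfies one of finitely many equations of the kind in Lemma \ref{lem:approx}. Since $v_n/g_n=U(n)u_n$, we have $\phi(n)/g_n^D=f(n)y_n$, where $f$ is $x^j$ times a row of $U(x)^{\otimes D}$. There is a constant $C_2$, depending only on $U$ and $D$, such that
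\[ \|f\|\le(3N)^LN^{C_2}\ \text{ on the disc},\qquad g_n^D\le N^{C_2}\exp(O(BM))\,\|v_n\|^D\ \text{ on }I'. \]

Apply Lemma \ref{lem:approx} on $I'$ to each column. It writes the matrix $(\phi(n)/g_n^D)$ as $\Psi+\Xi$, where $\Psi$ has rank at most $dk\le\ell/2$. The entries of $\Psi$ are bounded by $Q$ and those of $\Xi$ by $QN^{-\eps k}$, where $Q=(3N)^LN^{C_2}\exp(O(BM))$. When $\det(\Psi+\Xi)$ is expanded by multilinearity, every nonzero term takes at least $\ell/2$ columns from $\Xi$. Hence
\[ |\Delta|\le2^\ell\,\ell!\,Q^\ell N^{-\eps k\ell/2}\prod_{n\in X}g_n^D. \]
As $\eta\eps k/2\ge3L$, it follows that
\begin{equation}\label{eq:gain}
\log|\Delta|_{w_0}\le\beta_{w_0}+\ell\bigl((2C_2-3L)\log N+O(BM)\bigr).
\end{equation}

The product formula, with \eqref{eq:trivial} and \eqref{eq:gain}, now gives
\[ 2cM=2L\le(1+D+DC_0m+2C_2)M+O(BM/\log N). \]
We take $c\ge1+D+DC_0m+2C_2$, and obtain a contradiction for large $N$.
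\end{proof}

\subsection{From short intervals to long ones}
We now iterate the proposition over a geometric sequence of scales.

\begin{cor}\label{cor:count}
Let $\eps>0$. There is $D\ge1$ such that the following holds for all large $N$. Let $H\ge1$ and $Y\subseteq[N,2N]$. Suppose that for every interval $I\subseteq[N,2N]$ meeting $Y$ there is a solution $v$, not $D$-degenerate, with
\[ h(v_n)\le H+|I|\sqrt{\log N}\qquad(n\in Y\cap I). \]
Then $|Y|\ll HN^\eps$. In particular, uniformly over solutions $v$ that are not $D$-degenerate,
\begin{equation}\label{eq:count}
\#\{n\in[N,2N] : h(v_n)\le H\}\ll HN^\eps\qquad(H\ge1).
\end{equation}
\end{cor}

\begin{proof}
Take $D$ and $t$ from Proposition \ref{prop:window} for $\eps'=\min(\eps/2,1/e)$. Put $C_3=C_0+1$ and $t'=C_3t+1$, and fix an integer $B\ge2$ with $t'\le B^{\eps'}$.

Let $M\ge H$ be an integer with $C_3M\le N^{1-\eps'}$, and let $I$ be an interval of length at most $BM$ that meets $Y$. Cut $I$ into pieces of length $M$, with at most one shorter piece. For large $N$, the solution attached to $I$ has height at most $M\log N$ on $Y\cap I$. By \eqref{eq:lip}, it has height at most $C_3M\log N$ on every piece that meets $Y$. The proposition, with $C_3M$ in place of $M$, shows that at most $t'$ pieces meet $Y$.

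Let $M_0=\lceil H\rceil$. If $C_3M_0>N^{1-\eps'}$, the result is trivial. Otherwise take $s$ maximal with $C_3B^sM_0\le N^{1-\eps'}$. Then $[N,2N]$ is a union of $O(N^{\eps'})$ intervals of length at most $B^sM_0$. Applying the preceding paragraph $s$ times, we see that each contains at most $(t')^sM_0\le N^{\eps'}M_0$ elements of $Y$.
\end{proof}

We will use estimates of the form \eqref{eq:count} in the following way.

\begin{lemma}\label{lem:disjoint}
Let $v$ be a nonzero solution satisfying \eqref{eq:count}. Consider a family of disjoint intervals $I\subseteq[N,2N]$, each containing an index $n$ with $h(v_n)\le|I|(\log N)^3$. Then the family has $O(N^\eps(\log N)^4)$ members. The implied constant depends only on the one in \eqref{eq:count}.
\end{lemma}

\begin{proof}
If $2^s\le|I|<2^{s+1}$, then \eqref{eq:lip} gives $h(v_n)\le2^{s+2}(\log N)^3$ throughout $I$. By \eqref{eq:count} and disjointness, there are $O(N^\eps(\log N)^3)$ such intervals. There are $O(\log N)$ values of $s$.
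\end{proof}

\section{Zeros and heights of solutions}\label{sec:zeros}

In this section we treat connected systems, including their degenerate solutions. Enlarging $K$ does not affect the statements, so we may use Section \ref{sec:det} freely. We need two Diophantine theorems.

The first is Schmidt's theorem \cite{Schmidt}. Let $Q(n)=\sum_{i=1}^sp_i(n)\theta_i^n$, where $s\ge1$, the $p_i$ are nonzero complex polynomials, the $\theta_i$ are nonzero, and no quotient $\theta_i/\theta_j$ with $i\ne j$ is a root of unity. Then the number of integer zeros of $Q$ is bounded in terms of $\sum(1+\deg p_i)$ alone.

The second is Evertse's theorem \cite[Theorem 1]{Evertse}. Fix $S$ and $s\ge2$, and consider tuples $x=(x_1,\ldots,x_s)$ of $S$-integers with sum zero, with no vanishing proper nonempty subsum, and with $\sum_i\sum_{w\in S}\log|x_i|_w\le\frac12h(x)$. Then these tuples give only finitely many projective points. It follows that if $\sum c_ig_i=0$ has no vanishing proper nonempty subsum, with $c_i\in K^*$ and $g_i\in\mathcal O_S^*$, then
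\begin{equation}\label{eq:evertse}
h((g_1,\ldots,g_s))\ll_{K,S,s}1+h((c_1,\ldots,c_s)).
\end{equation}
Indeed, we may scale $c=(c_i)$ so that its entries are algebraic integers of height $O(h(c))$. The theorem, applied to $x_i=c_ig_i$, then gives $h(x)\le2\sum h(c_i)+O(1)$.

\begin{prop}\label{prop:zeros}
Let $A$ be connected and let $\eps>0$. If the first coordinate of a solution is not eventually zero, then it has $O(N^\eps)$ zeros in $[N,2N]$. The implied constant does not depend on the solution.
\end{prop}

\begin{proof}
For $Z\subseteq[N,2N]$, let $V_Z$ be the space of solutions whose first coordinate vanishes on $Z$. Call $Z$ \emph{admissible} if $V_Z$ contains a solution whose first coordinate is not eventually zero. Subsets of admissible sets are admissible. Let $z_k$ be the largest size of an admissible set for which $V_Z$ has codimension at most $k$. We must bound $z_{r-1}$. Since $z_0=0$ and $\eps$ is arbitrary, it suffices to prove
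\begin{equation}\label{eq:induct}
z_k\ll(z_{k-1}+1)N^\eps(\log N)^4\qquad(1\le k<r).
\end{equation}

Let $Z$ be admissible, with $V_Z$ of codimension $k$. Let $u$ be the exterior product of a basis of $V_Z$. It is a nonzero solution of $\bigwedge^{r-k}A$. Take $D$ from Corollary \ref{cor:count} for this system.

Suppose first that $u$ is not $D$-degenerate. Divide $Z$ into groups of $z_{k-1}+1$ consecutive elements, leaving at most $z_{k-1}$ elements over. By the definition of $z_{k-1}$, each group $Z'$ has $V_{Z'}=V_Z$. Let $I$ be the smallest interval containing $Z'$, and let $n\in I$. The space $\{v_n : v\in V_Z\}$ is cut out by the first rows of $k$ matrices $T(n',n)$ with $n'\in Z'$. Up to signs and a common factor, the coordinates of $u_n$ are the maximal minors of these $k$ rows. So $h(u_n)\ll|I|\log N$ by \eqref{eq:transfer}. Corollary \ref{cor:count} and Lemma \ref{lem:disjoint} now bound the number of groups by $O(N^\eps(\log N)^4)$, as required.

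Suppose next that $u$ is $D$-degenerate. The coordinates of $u$ are minors of a basis matrix of $V_Z$. Since $Z$ is admissible, some minor $a$ involving the first row is not eventually zero. It belongs to $\mathcal R_A$ and vanishes on $Z$. Let $b$ be any other coordinate of $u$. By Lemma \ref{lem:zeroest}(c), there is a relation of germs
\[ \sum_{i=i_0}^DQ_i(n)a_n^ib_n^{D-i}=0,\qquad Q_i(n)=\sum_\nu p_{i,\nu}(n)\gamma^{\nu n}, \]
in which the polynomials $p_{i,\nu}$ have bounded degree and not all $p_{i_0,\nu}$ are zero. By Lemma \ref{lem:domain}(a) we may cancel $a^{i_0}$. By Lemma \ref{lem:zeroest}(a) the resulting relation holds for every $n\ge n_0$. Hence $Q_{i_0}(n)=0$ whenever $n\in Z$ and $b_n\ne0$. Schmidt's theorem allows only $O(1)$ such $n$. At every $n\in Z$ some coordinate $b$ is nonzero, so $|Z|=O(1)$. This proves \eqref{eq:induct}.
\end{proof}

\begin{prop}\label{prop:heights}
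Let $A$ be connected, and let $v$ be a solution having two coordinates that are linearly independent over $K(x)$. Then $v$ satisfies \eqref{eq:count} for every $\eps>0$, with a constant that may depend on $v$.
\end{prop}

\begin{proof}
By Corollary \ref{cor:count} we may assume that $v$ is $D$-degenerate. The two independent coordinates $a,b$ then satisfy
\begin{equation}\label{eq:unit}
\sum_\nu G_\nu(n,a_n,b_n)\,\gamma^{\nu n}=0,
\end{equation}
where the $G_\nu$ are binary forms of degree $D$ over $K[x]$, and some $G=G_\nu$ is nonzero.

The germ of $G(n,a_n,b_n)$ is nonzero. Otherwise $a/b$ would lie in $\C(x)$ by Lemma \ref{lem:domain}(b), and the $K$-valued sequences $a,b$ would be dependent over $K(x)$. After a change of basis, this germ is the first coordinate of a solution of the connected system $A^{\otimes D}$. By Proposition \ref{prop:zeros} it has $O(N^\eps)$ zeros in $[N,2N]$.

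At every other $n\in[N,2N]$, the nonzero terms of \eqref{eq:unit} contain a minimal vanishing subsum, which involves two distinct indices $\nu,\nu'$. The number $\gamma^{\nu-\nu'}$ is not a root of unity, so \eqref{eq:evertse} gives
\[ n\ll h(\gamma^{(\nu-\nu')n})\ll h(v_n)+\log n. \]
Thus $h(v_n)\gg N$. Such indices are counted in \eqref{eq:count} only when $H\gg N$, and then \eqref{eq:count} is trivial.
\end{proof}

\section{Proof of Theorem \ref{thm:units}}\label{sec:proof}

Take $q$ from Lemma \ref{lem:classes}. Fix a residue class on which the sequence is not elementary, and rename that subsequence $(a_n)$. Thus $v_n=(a_n,\ldots,a_{n+r-1})^t$ is a nonzero solution of a connected companion system. Put
\[ Y=\{n\in[N,2N] : a_n\in\mathcal O_S^*\}. \]
By dyadic summation it suffices to prove $|Y|\ll|S|N^\eps$ for every $\eps>0$ and all large $N$. In this section neither the constants nor the lower bound for $N$ depend on $S$.

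We may replace $K$ by a finite extension. This multiplies $|S|$ by at most a constant. It also keeps the sequence non-elementary: in an expression $R(n)\beta^n$ with $R\ne0$ the pair $(R,\beta)$ is unique, and so is defined over the field of the sequence.

\subsection{Sequences that are not hypergeometric}
Assume that $(a_n)$ and $(a_{n+1})$ are linearly independent over $K(x)$. Then $r\ge2$, and $v$ satisfies \eqref{eq:count} by Proposition \ref{prop:heights}. By Proposition \ref{prop:zeros} there is an integer $z$ with $1\le z\ll N^\eps$ such that the first coordinate of every nonzero solution has at most $z$ zeros in $[N,2N]$.

\begin{lemma}\label{lem:liouville}
Let $I\subseteq[N,2N]$ be an interval, and let $Z\subseteq I$ have more than $z$ elements. There are numbers $c_w\ge0$ with $\sum_wc_w\le C_4|I|\log N$ such that
\[ \log\|v_n\|_w\le\max_{n'\in Z}\log|a_{n'}|_w+c_w \]
for all $n\in I$ and all places $w$. Here $C_4$ depends only on the system.
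\end{lemma}

\begin{proof}
Fix $n_1\in I$. By the choice of $z$, the first rows of the matrices $T(n',n_1)$ with $n'\in Z$ have no common nonzero kernel vector. So $r$ of them form an invertible matrix $\Pi$, and the entries of $\Pi v_{n_1}$ are among the $a_{n'}$ with $n'\in Z$. By \eqref{eq:transfer} the entries of $\Pi$, and hence those of $\Pi^{-1}$, have height $O(|I|\log N)$. This proves the lemma for $n=n_1$, and \eqref{eq:transfer} extends it to all $n\in I$.
\end{proof}

For $n\in Y$ define
\[ \delta_w(n):=\log\|v_n\|_w-\log|a_n|_w\ge0. \]
The product formula gives $h(v_n)=\sum_w\delta_w(n)$. In Lemma \ref{lem:liouville} we may take $n$ to be the element of $Z$ at which the maximum is attained. It follows that, for every place $w$ and every interval $I\subseteq[N,2N]$,
\begin{equation}\label{eq:few}
\#\{n\in Y\cap I : \delta_w(n)>C_4|I|\log N\}\le z.
\end{equation}

Divide $Y$ into groups of $2z|S|$ consecutive elements, leaving fewer than $2z|S|$ elements over. Let $Z$ be a group and let $I$ be the smallest interval containing it. For each $w\in S$, discard from $Z$ the indices counted in \eqref{eq:few}. The remaining set $Z'$ has at least $z|S|$ elements.

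For $1\le j<|I|$, cover $I$ by at most $2|I|/j$ intervals of length at most $j$. Applying \eqref{eq:few} to each of them shows that at most $2z|I|/j$ elements of $Z'$ have $\delta_w(n)>C_4j\log N$. So for $w\in S$,
\[ \sum_{n\in Z'}\delta_w(n)\le C_4\log N\Bigl(|I|+\sum_{1\le j<|I|}\frac{2z|I|}{j}\Bigr)\ll z|I|(\log N)^2. \]
Summing over $w\in S$ and averaging over $Z'$, we find $n\in Z'$ with
\[ \sum_{w\in S}\delta_w(n)\ll|I|(\log N)^2. \]
For $w\notin S$ we have $|a_{n'}|_w=1$ for all $n'\in Z$. Lemma \ref{lem:liouville} therefore gives $\sum_{w\notin S}\delta_w(n)\le C_4|I|\log N$. Hence $h(v_n)\ll|I|(\log N)^2$.

The intervals $I$ belonging to different groups are disjoint. By Lemma \ref{lem:disjoint} there are $O(N^\eps(\log N)^4)$ groups, and so
\[ |Y|\ll|S|N^{2\eps}(\log N)^4. \]
As $\eps$ is arbitrary, this proves the theorem in the present case.

\subsection{Hypergeometric sequences}
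In the remaining case we may assume that $K/\Q$ is Galois and that, for large $n$,
\[ a_n\neq0,\qquad a_{n+1}=f(n)a_n,\qquad f(x)=\beta\prod_\alpha(x-\alpha)^{m_\alpha}, \]
with $\beta\in K^*$, finitely many $\alpha\in K$, and $m_\alpha\in\Z$. For $\tau\in\operatorname{Gal}(K/\Q)$, let $m(\tau)$ be the sum of the $m_\alpha$ with $\tau\alpha=\alpha$.

Call a prime $\mathfrak p$ above $p$ \emph{good} if it is unramified, the $\alpha$ are integral at $\mathfrak p$, and $\beta$ and all nonzero differences $\tau\alpha-\alpha$ are units at $\mathfrak p$. All but finitely many primes are good. Let $\mathfrak p$ be good, with Frobenius element $\tau$, and let $N\le n\le n'\le2N$. We claim that, uniformly in $\mathfrak p$,
\begin{equation}\label{eq:ord}
\ord_{\mathfrak p}(a_{n'}/a_n)\log p=m(\tau)(n'-n)\frac{\log p}{p-1}+O(\log N).
\end{equation}
If $\tau\alpha\neq\alpha$, the residue of $\alpha$ is not in $\mathbb F_p$, so $k-\alpha$ is a unit for every integer $k$. If $\tau\alpha=\alpha$, then $\alpha\in\Z_p$, and $p^i$ divides $k-\alpha$ for $(n'-n)p^{-i}+O(1)$ integers $k\in[n,n')$. There are no such $k$ once $p^i>N^C$, for a suitable constant $C\ge1$. Summing over $i$ and $\alpha$ gives \eqref{eq:ord}.

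Suppose that $m(\tau)\ne0$ for some $\tau$. By the Chebotarev density theorem there is a good prime $\mathfrak p\notin S$ with Frobenius element $\tau$ and $p/\log p\ll|S|$. For $n,n'\in Y$ the left side of \eqref{eq:ord} vanishes, so $n'-n\ll|S|\log N$. Hence $|Y|\ll|S|\log N$.

Now suppose that $m(\tau)=0$ for every $\tau$. By \eqref{eq:ord}, each good prime contributes $O(\log N)$ to $h(a_{n'}/a_n)$. Each archimedean place contributes $O(n'-n)$, because $f$ has degree $m(1)=0$. Each of the finitely many other primes contributes $O(n'-n+\log N)$. To see this, note that $\ord_{\mathfrak p}(k-\alpha)$ is bounded below and is $O(\log N)$, and that the $k$ with $\ord_{\mathfrak p}(k-\alpha)\ge\ord_{\mathfrak p}(p^i)$ lie in at most one class modulo $p^i$. Consequently, for every interval $I$,
\begin{equation}\label{eq:hyp}
h(a_{n'}/a_n)\ll|S|\log N+|I|\qquad(n,n'\in Y\cap I).
\end{equation}

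For fixed $n$, the sequence $n'\mapsto(a_{n'}/a_n,1)^t$ solves the system $\diag(f,1)$. We claim that it is not $D$-degenerate for any $D$. Otherwise, take a shortest relation over $K(x)$ among the sequences $\gamma^{\nu n}a_n^i$. Its shift is a relation among the same sequences, and so is proportional to it. Hence the quotient of two of these sequences is a rational function:
\[ \gamma^{\nu n}a_n^i=R(n)\quad\text{for some nonzero }(i,\nu)\in\Z\times\Z^\rho. \]
Then $\gamma^\nu f(x)^i=R(x+1)/R(x)$. Here $i\ne0$, since otherwise $\gamma^\nu=1$ and $\nu=0$. It follows that the $m_\alpha$ sum to zero over each class of $\alpha$ modulo $\Z$. Thus $f(x)=\beta R_1(x+1)/R_1(x)$ for some $R_1\in K(x)$, and $(a_n)$ is elementary. This contradiction proves the claim.

By \eqref{eq:hyp}, Corollary \ref{cor:count} now applies to $Y$ with $H\ll|S|\log N$. It gives $|Y|\ll|S|N^\eps\log N$, and the proof of Theorem \ref{thm:units} is complete. \qed

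\section{Applications to prime divisors}\label{sec:appl}

We keep the modulus $q$ from Lemma \ref{lem:classes}. By Proposition \ref{prop:zeros}, a subsequence $(a_{qn+j})_n$ that is not elementary has only $O(N^\eps)$ zeros with $n\le N$.

\begin{proof}[Proof of Theorem \ref{thm:primes}]
Suppose first that some subsequence $(a_{qn+j})_n$ is not elementary. Let $S$ consist of the archimedean places and the primes counted by $\omega(N)$. The subsequence has $\gg N$ nonzero terms with $qn+j\le N$, and all of them are $S$-units. Theorem \ref{thm:units} gives $N\ll(\omega(N)+[K:\Q])N^{\eps/2}$, so (2) holds.

Otherwise $a_{qn+j}=R_j(n)\beta_j^n$ for all $j$ and all $n\ge n_0$. If every $R_j$ is constant, then (1) holds. Suppose that some $R_j$ is not constant. Let $\alpha$ be a finite zero or pole of it, and increase $n_0$ so that $R_j$ has no zero or pole at an integer $n\ge n_0$. Let $K'$ be a Galois number field containing $K$ and all finite zeros and poles of $R_j$.

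Let $p$ be a large prime that splits completely in $K'$, and let $\mathfrak P$ lie above $p$. There is an integer $n\in[n_0,n_0+p)$ with $n\equiv\alpha\pmod{\mathfrak P}$. The zeros and poles of $R_j$ are distinct modulo $\mathfrak P$, so $\ord_{\mathfrak P}(a_{qn+j})\neq0$. If $p\le N/(2q)$, a prime of $K$ above $p$ is therefore counted by $\omega(N)$. The Chebotarev density theorem gives $\omega(N)\gg N/\log N$, and again (2) holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gpf}]
Let $S$ consist of the real place and the primes up to $y$, so that $|S|\le y$. The first assertion follows from Theorem \ref{thm:units} and the bound for zeros, applied to each residue class. For the second, assume $\eps<1$, take $y=N^{1-\eps}$, and use the first assertion with $\eps/2$. This leaves $O(N^{1-\eps/2})$ exceptional indices $n\le N$.
\end{proof}

\begin{remark}\label{rem:group}
Let $G\le K^*$ be finitely generated. Then $\{n : a_n\in G\}$ is a finite union of arithmetic progressions together with a set having $O(N^\eps)$ elements up to $N$. On a non-elementary class this follows from Theorem \ref{thm:units}. Consider a class on which the sequence is $R(n)\beta^n$. If $R$ is constant, the large $n$ with $R\beta^n\in G$ form a progression or a set with at most one element. If $R$ has a finite zero or pole $\alpha$, then $R(n)\beta^n\in G$ forces $n-\alpha$ to lie in a fixed finitely generated group. Such a group has only $(\log N)^{O(1)}$ elements of height $O(\log N)$.
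\end{remark}

\begin{thebibliography}{99}

\bibitem{BBY} J. P. Bell, S. N. Burris, and K. Yeats, On the set of zero coefficients of a function satisfying a linear differential equation. \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{153} (2012), 235--247.

\bibitem{BCH} J. P. Bell, S. Chen, and E. Hossain, Rational dynamical systems, $S$-units, and $D$-finite power series. \emph{Algebra Number Theory} \textbf{15} (2021), 1699--1728.

\bibitem{BNZ} J. P. Bell, K. D. Nguyen, and U. Zannier, D-finiteness, rationality, and height II: lower bounds over a set of positive density. arXiv:2205.02145.

\bibitem{Bez} J.-P. B\'ezivin, Sur un th\'eor\`eme de G. P\'olya. \emph{J. Reine Angew. Math.} \textbf{364} (1986), 60--68.

\bibitem{BP} E. Bombieri and J. Pila, The number of integral points on arcs and ovals. \emph{Duke Math. J.} \textbf{59} (1989), 337--357.

\bibitem{CF} G. Chen and A. Fahim, Formal reduction of linear difference systems. \emph{Pacific J. Math.} \textbf{182} (1998), 37--54.

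\bibitem{ES} P. Erd\H os and J. L. Selfridge, The product of consecutive integers is never a power. \emph{Illinois J. Math.} \textbf{19} (1975), 292--301.

\bibitem{Evertse} J.-H. Evertse, On sums of $S$-units and linear recurrences. \emph{Compositio Math.} \textbf{53} (1984), 225--244.

\bibitem{Luca} F. Luca, Prime divisors of binary holonomic sequences. \emph{Adv. in Appl. Math.} \textbf{40} (2008), 168--179.

\bibitem{LS} F. Luca and I. E. Shparlinski, Arithmetic properties of Ap\'ery numbers. \emph{J. Lond. Math. Soc. (2)} \textbf{78} (2008), 545--562.

\bibitem{Meth} C. Methfessel, On the zeros of recurrence sequences with non-constant coefficients. \emph{Arch. Math. (Basel)} \textbf{74} (2000), 201--206.

\bibitem{MSS} M. R. Murty, F. S\'eguin, and C. L. Stewart, A lower bound for the two-variable Artin conjecture and prime divisors of recurrence sequences. arXiv:1711.06410.

\bibitem{Pol} G. P\'olya, Arithmetische Eigenschaften der Reihenentwicklungen rationaler Funktionen. \emph{J. Reine Angew. Math.} \textbf{151} (1921), 1--31.

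\bibitem{vdPS} M. van der Put and M. F. Singer, \emph{Galois Theory of Difference Equations}. Lecture Notes in Math. 1666, Springer, 1997.

\bibitem{Rubel} L. A. Rubel, Some research problems about algebraic differential equations. \emph{Trans. Amer. Math. Soc.} \textbf{280} (1983), 43--52.

\bibitem{Schmidt} W. M. Schmidt, The zero multiplicity of linear recurrence sequences. \emph{Acta Math.} \textbf{182} (1999), 243--282.

\bibitem{Shid} A. B. Shidlovskii, \emph{Transcendental Numbers}. de Gruyter, 1989.

\bibitem{Shp85} I. E. Shparlinski, Number of prime divisors of recurrence sequences. \emph{Math. Notes} \textbf{38} (1985), 529--532.

\bibitem{Shp87} I. E. Shparlinski, Number of different prime divisors of recurrence sequences. \emph{Math. Notes} \textbf{42} (1987), 773--780.

\bibitem{Stanley} R. P. Stanley, Differentiably finite power series. \emph{European J. Combin.} \textbf{1} (1980), 175--188.

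\bibitem{Tur} H. L. Turrittin, The formal theory of systems of irregular homogeneous linear difference and differential equations. \emph{Bol. Soc. Mat. Mexicana (2)} \textbf{5} (1960), 255--264.

\end{thebibliography}

\end{document}
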